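\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title{An elementary proof of the sharp Trudinger-Moser\\
inequality in $\mathbb{R}^n$ and of its attainability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ruf ($n=2$) and Li and Ruf ($n>2$) proved that the critical
Trudinger-Moser functional is bounded on the unit ball of
$H^{1,n}(\R^n)$, and that it has a maximum there. We give a short proof
of both facts for all $n\ge2$, using only symmetrization, H\"older's
inequality and elementary compactness. The concentration level is never
computed. Instead, we remove a long interval from the profile of a
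concentrating function and join the two remaining pieces, and we show
that this increases the functional by a definite amount.
\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $\Omega\subseteq\R^n$ be a domain. We write
$H^{1,n}_0(\Omega)$ for the closure of $C_0^\infty(\Omega)$ under
$\|u\|_{H^{1,n}}^n=\int(|\nabla u|^n+|u|^n)dx$, and we put
$$q=\frac n{n-1},\qquad \alpha_n=n\,\omega_{n-1}^{\frac1{n-1}},\qquad
\Phi(y)=\sum_{j\ge n-1}\frac{y^j}{j!},$$
where $\omega_{n-1}$ is the area of the unit sphere.

For bounded $\Omega$, the integral $\int_\Omega e^{\alpha|u|^q}dx$ is
bounded on $\{u\in H_0^{1,n}(\Omega):\|\nabla u\|_{L^n}\le1\}$ exactly
when $\alpha\le\alpha_n$ (Trudinger \cite{T}, Moser \cite{M}). On a
ball, the critical supremum is attained (Carleson and Chang \cite{C-C}).
For unbounded domains, the range $\alpha<\alpha_n$ was treated by Adachi
and Tanaka \cite{A-T}. The critical case is settled by the next two
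theorems, which are due to Ruf \cite{R} for $n=2$ and to Li and Ruf
\cite{L-R} for $n>2$.\footnote{In the arXiv version of \cite{L-R}, the
constant term of $\Phi$ is not subtracted and the subscript of
$H_0^{1,n}(\Omega)$ is missing from the theorem. These are misprints:
the printed statement fails for $u=0$ on $\R^n$, and for constants on
small balls.}

\begin{theorem}\label{t1}
There is a constant $d=d(n)$ such that, for every domain
$\Omega\subseteq\R^n$,
$$\int_\Omega\Phi(\alpha_n|u|^q)\,dx\le d\qquad\hbox{whenever }
u\in H_0^{1,n}(\Omega),\ \|u\|_{H^{1,n}}\le1 .$$
If $\alpha_n$ is replaced by a larger number, these integrals are
unbounded on every $\Omega$.
\end{theorem}

Denote by $S$ the supremum of the above integrals for $\Omega=\R^n$.

\begin{theorem}\label{t2}
Some $u\in H^{1,n}(\R^n)$ with $\|u\|_{H^{1,n}}=1$ satisfies
$\int_{\R^n}\Phi(\alpha_n|u|^q)\,dx=S$.
\end{theorem}

Li and Ruf obtain both theorems from a blow-up analysis of subcritical
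maximizers. Lam and Lu \cite{L-L} later found a short derivation of
Theorem \ref{t1} from Moser's inequality, so the main difficulty lies in
Theorem \ref{t2}. The work closest to ours is that of Nguyen \cite{N},
who proves Theorem \ref{t2} without blow-up analysis. Like \cite{L-R},
he determines the level reached by concentrating sequences, using the
Green function of $-\Delta_nG+G^{n-1}=\delta_0$ and a sharp estimate
from \cite{C-C}, and then shows that $S$ exceeds this level. For balls
there are two other approaches. Mancini and Martinazzi \cite{M-M} expand
the energy of radial critical points when $n=2$. J.~Li and Sun
\cite{L-S} pass to a dual problem, in which they evaluate the
concentration level and then exceed it.

The proof given here uses no differential equation, no Green function
and no value of the concentration level. It does not use the theorems of
Moser or of Carleson and Chang either. Apart from textbook analysis, we
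quote only the P\'olya-Szeg\H{o} principle (see \cite{B-Z}):

\begin{thmA}
If $u\in H^{1,n}(\R^n)$, then the symmetric decreasing rearrangement
$u^*$ of $|u|$ belongs to $H^{1,n}(\R^n)$, has the same distribution
function as $|u|$, and satisfies
$\|\nabla u^*\|_{L^n}\le\|\nabla u\|_{L^n}$.
\end{thmA}

Following Moser, we describe a radial function $u$ by its \emph{profile}
$$w(t)=\alpha_n^{1/q}\,u(x),\qquad |x|=ne^{-t/n},\quad t\in\R .$$
Then $dx$ becomes $\alpha_n^{n-1}e^{-t}dt$, and
$\int|\nabla u|^ndx$, $\int|u|^ndx$ and
$\alpha_n^{1-n}\int\Phi(\alpha_n|u|^q)dx$ become, respectively,
$$D(w)=\int_\R|w'|^ndt,\qquad M(w)=\int_\R|w|^ne^{-t}dt,\qquad
J(w)=\int_\R\Phi(|w|^q)e^{-t}dt .$$
The nonnegative, radially nonincreasing functions of $H^{1,n}(\R^n)$
correspond to the set $X$ of nonnegative, nondecreasing, locally
absolutely continuous $w$ with $D(w)+M(w)<\infty$. Let
$$\A=\{w\in X: D(w)+M(w)\le1\},\qquad \Sigma=\sup_{\A}J .$$
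By Theorem A we have $S=\alpha_n^{n-1}\Sigma$. Since functions in
$H_0^{1,n}(\Omega)$ extend by zero, it suffices, apart from sharpness,
to show that $\Sigma$ is finite and is attained with $D+M=1$.

Sharpness follows from Moser's functions. After a translation, $\Omega$
contains the ball $\{|x|\le ne^{-b/n}\}$ for some $b\ge0$. For $a>0$ the
profile
$$w_a(t)=(a+n!)^{-1/n}\min\{(t-b)^+,a\}$$
belongs to $\A$ and defines a Lipschitz function supported in this ball.
On $[a+b,\infty)$ we have $w_a^q=a(1+o(1))$ as $a\to\infty$. So for
$\beta>1$,
$$\int_\R\Phi(\beta w_a^q)e^{-t}dt\ge
e^{-a-b}\,\Phi\big(\beta a(1+o(1))\big)\to\infty .$$

For the rest of the proof, we attach to $w\in\A$ the function
$$F(t)=t+1-w(t)^q,\qquad t\ge0,$$
so that $\Phi(w^q)e^{-t}\le e^{1-F}$. Concentration occurs when $F$
takes moderate values far from $t=0$. Our main step shows that such a
profile cannot be nearly maximal.

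\begin{pro}\label{p}
For each $\lambda\ge1$ there are $R,\delta>0$ with the following
property. If $w\in\A$ and $F(a)\le\lambda$ for some $a\ge R$, then
$J(w)\le\Sigma-\delta$.
\end{pro}

To prove it, we fix a large $T$, delete the interval $[T,a-T]$ from the
graph of $w$, join the two pieces and renormalize. By H\"older's
inequality, the exponent $w^q-t$ does not decrease on the right piece.
On the left piece we gain an amount of order $1/T$, while all losses are
exponentially small in $T$.

This comparison is the part of the argument that we believe to be new.
The other ideas are known. The sublevel set estimate of section 3 is a
two-point form of the argument in Adams \cite[Lemma 1]{A}. The dilation
in Lemma \ref{dil} is the one used in \cite{C-S-T} and \cite{L-L-Z}. The
term of $\Phi$ which produces our gain also produces the gain for the
first test function of \cite{L-R}. The exclusion of vanishing by
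functions of small amplitude follows \cite{L-R} and Ishiwata \cite{I},
and the dilation of the weak limit in the last step comes from
\cite{L-R}. All of these steps are proved below.

Section 2 collects elementary facts about profiles. Theorem \ref{t1} is
proved in section 3 and Proposition \ref{p} in section 4. In section 5
we show that $\Sigma>1/(n-1)!$, and in section 6 we deduce Theorem
\ref{t2}.

\section{The profiles}

We use H\"older's inequality in two forms. For $w\in X$ and $s\le t$,
\begin{equation}\label{H1}
w(t)-w(s)\le\Big(\int_s^t|w'|^n\Big)^{1/n}(t-s)^{1/q},
\end{equation}
and for $A,B,x,y\ge0$,
\begin{equation}\label{H2}
A^{1/n}x^{1/q}+B^{1/n}y^{1/q}\le(A+B)^{1/n}(x+y)^{1/q}.
\end{equation}
Put $\gamma=1/(n-1)!$. The power series of $\Phi$ shows that
\begin{equation}\label{Phi}
\Phi(y^q)\ge\gamma y^n,\qquad \Phi((\sigma y)^q)\le\sigma^n\Phi(y^q)
\qquad(y\ge0,\ 0\le\sigma\le1).
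\end{equation}

\begin{lem}\label{pt}
Let $w\in X$. Then

a) $w(t)^n\le e^tM(w)$ for all $t\in\R$;

b) $w(t)^n\le\big(w(0)^n+\int_0^t|w'|^n\big)(t+1)^{n-1}$ for all
$t\ge0$.
\end{lem}

\begin{proof}
As $w$ is nondecreasing, $M(w)\ge w(t)^n\int_t^\infty e^{-s}ds$, which
is a). For b), apply (\ref{H1}) on $[0,t]$, and then (\ref{H2}) with
$A=w(0)^n$, $x=1$, $B=\int_0^t|w'|^n$, $y=t$.
\end{proof}

In particular, every $w\in\A$ satisfies $w(0)^n+D(w)\le1$, and hence
$F\ge0$.

\begin{lem}\label{dil}
Let $w\in X$ with $w\not\equiv0$ and $D(w)<1$. Define
$\hat w(t)=w(t+h)$, where $e^h=(1-D(w))/M(w)$. Then
$D(\hat w)+M(\hat w)=1$, and
\begin{equation}\label{quot}
J(\hat w)=\frac{1-D(w)}{M(w)}\,J(w)\le\Sigma .
\end{equation}
\end{lem}

\begin{proof}
The translation preserves $D$ and multiplies $M$ and $J$ by $e^h$.
\end{proof}

\section{Level set analysis}

Set $K=2^{n+1}n$. The next lemma says that if $F$ is small at two
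points, then either they are close together or one of them is close to
$0$.

\begin{lem}\label{two}
For $w\in\A$ and $0\le s\le t$,
$$\min\{s,\,t-s\}\le K\big(F(s)+F(t)\big).$$
\end{lem}

\begin{proof}
Let $\epsilon=\int_s^\infty|w'|^n$. By Lemma \ref{pt} b) and Bernoulli's
inequality,
$$1-\epsilon\ge\frac{w(s)^n}{(s+1)^{n-1}}
=\Big(1-\frac{F(s)}{s+1}\Big)^{n-1}\ge1-\frac{nF(s)}{s+1}.$$
Thus $\epsilon(s+1)\le nF(s)$. If $\epsilon\ge2^{-n}$, this gives
$s\le KF(s)$.

Otherwise $\theta:=2^{n-1}\epsilon<\frac12$, and (\ref{H1}) gives
$w(t)\le w(s)+\theta^{1/n}(\frac{t-s}2)^{1/q}$. We apply (\ref{H2}) with
$A=1-\theta$ and $B=\theta$. Since
$(1-\theta)^{1-q}\le(1-\theta)^{-1}\le1+2\theta$, we obtain
$$w(t)^q\le(1-\theta)^{1-q}w(s)^q+\frac{t-s}2
\le(1+2\theta)(s+1)+\frac{t-s}2 .$$
Therefore
$t-s\le2F(t)+4\theta(s+1)\le2F(t)+KF(s)$.
\end{proof}

\begin{cor}\label{int}
For $w\in\A$ we have $\int_0^\infty e^{-F/2}dt\le8K$.
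\end{cor}

\begin{proof}
By Lemma \ref{two}, any two points of $\{F\le\lambda\}$ lying beyond
$2K\lambda$ are at distance at most $2K\lambda$. So
$|\{F\le\lambda\}|\le4K\lambda$, and
$$\int_0^\infty e^{-F/2}dt
=\frac12\int_0^\infty e^{-\lambda/2}\,|\{F\le\lambda\}|\,d\lambda\le8K .
\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $w\in\A$. For $t\le0$ we have $w\le1$ by Lemma \ref{pt} a), so
$\Phi(w^q)\le\Phi(1)w^n\le ew^n$ by (\ref{Phi}). Since $F\ge0$,
Corollary \ref{int} gives
$$J(w)\le eM(w)+\int_0^\infty e^{1-F}dt\le e(1+8K).$$
Hence we may take $d=e(1+8K)\alpha_n^{n-1}$. Sharpness was shown in the
introduction.
\end{proof}

\section{The proof of Proposition \ref{p}}

In this section $c$ and $C$ denote positive constants which depend only
on $n$ and $\lambda$. Let $T\ge\lambda+1$ be a number to be chosen at
the end. Suppose that $w\in\A$, $a>2T$ and $F(a)\le\lambda$. We set
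$$L=a-2T,\qquad \eta=\int_T^{T+L}|w'|^n,\qquad \sigma=(1-\eta)^{1/n}.$$
Since $w(a)>0$, we have $M(w)>0$, so that $\eta<1$ and $\sigma>0$.
Define $v$ by
$$\sigma v(t)=\begin{cases}
w(t), & t\le T,\\[1ex]
w(t+L)-w(T+L)+w(T), & t\ge T.
\end{cases}$$
Then $v\in X$, because $\sigma v\le w(\cdot+L)$. We also put
$$m=\int_{-\infty}^Tv^ne^{-t}dt,\qquad
\tau=\int_T^\infty(t+1)^{n-1}e^{-t}dt\le CT^{n-1}e^{-T}.$$

\medskip\noindent
\emph{Step 1: $v$ is almost admissible.} From $\sigma^nD(v)=D(w)-\eta$
and Lemma \ref{pt} a) we get
$$1-D(v)=\frac{1-D(w)}{\sigma^n}\ge\frac{M(w)}{\sigma^n}
\ge\max\{m,\,v(0)^n\}.$$
So Lemma \ref{pt} b) yields
\begin{equation}\label{v}
v(t)^q\le t+1\qquad(t\ge0),
\end{equation}
and consequently $M(v)\le m+\tau$. Since $1-D(v)\ge m$ and $1-D(v)>0$,
(\ref{quot}) gives
\begin{equation}\label{Jv}
m\,J(v)\le\Sigma\,(m+\tau).
\end{equation}

\medskip\noindent
\emph{Step 2: the exponent does not decrease.} For $t\ge T$, (\ref{H1})
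on $[T,T+L]$ and (\ref{H2}) give
\begin{equation}\label{key}
w(t+L)\le(1-\eta)^{1/n}v(t)+\eta^{1/n}L^{1/q}
\le\big(v(t)^q+L\big)^{1/q}.
\end{equation}
In particular, $w(t+L)^q-(t+L)\le v(t)^q-t$.

\medskip\noindent
\emph{Step 3: lower bounds for $\eta$ and $m$.} We take $t=2T$ in
(\ref{key}), so that $t+L=a$, and recall that $w(a)^q\ge a+1-\lambda$.
By (\ref{v}), the first inequality in (\ref{key}) implies
$$(a+1-\lambda)^{1/q}\le(2T+1)^{1/q}+\eta^{1/n}a^{1/q}.$$
Hence there is $R=R(n,\lambda,T)>2T$ such that $\eta\ge\frac12$ whenever
$a\ge R$. We assume $a\ge R$ from now on.

Next, (\ref{key}) gives $v(2T)^q\ge w(a)^q-L\ge2T+1-\lambda$. Using
(\ref{H1}) on $[\lambda,2T]$ together with $D(v)\le1$, we find
$$v(\lambda)\ge(2T+1-\lambda)^{1/q}-(2T-\lambda)^{1/q}
\ge\frac1q\,(2T+1)^{-1/n}.$$
As $v$ is nondecreasing and $T\ge\lambda+1$, it follows that
\begin{equation}\label{m}
m\ge v(\lambda)^n\int_\lambda^{\lambda+1}e^{-t}dt\ge\frac cT .
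\end{equation}

\medskip\noindent
\emph{Step 4: comparison of $J(w)$ with $J(v)$.} On $(-\infty,T]$ we
have $w=\sigma v$ with $\sigma^n\le\frac12$. By (\ref{Phi}),
$\Phi(w^q)\le\frac12\Phi(v^q)\le\Phi(v^q)-\frac\gamma2v^n$ there, and so
$$\int_{-\infty}^T\Phi(w^q)e^{-t}dt\le
\int_{-\infty}^T\Phi(v^q)e^{-t}dt-\frac\gamma2\,m .$$
On the deleted interval $[T,a-T]$, Lemma \ref{two} applied to the points
$t$ and $a$ gives $F(t)\ge\min\{t,a-t\}/K-\lambda$. Thus
$$\int_T^{a-T}\Phi(w^q)e^{-t}dt\le\int_T^{a-T}e^{1-F}dt\le Ce^{-T/K}.$$
Finally, $a-T=T+L$, and
$e^{v^q}-\Phi(v^q)=\sum_{j=0}^{n-2}v^{qj}/j!\le e(t+1)^{n-1}$ for
$t\ge0$ by (\ref{v}). So Step 2 gives
$$\int_{a-T}^\infty\Phi(w^q)e^{-t}dt\le\int_T^\infty e^{v^q-t}dt
\le\int_T^\infty\Phi(v^q)e^{-t}dt+e\tau .$$

We add these three estimates and use (\ref{Jv}), (\ref{m}) and
$\Sigma<\infty$:
$$J(w)\le\Sigma+\frac{\Sigma\tau}m-\frac\gamma2\,m+Ce^{-T/K}+e\tau
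\le\Sigma-\frac cT+C\big(e^{-T/K}+T^ne^{-T}\big).$$
Now fix $T=T(n,\lambda)$ so large that the last term is at most
$c/(2T)$. The proposition holds with $\delta=c/(2T)$ and the $R$ of Step
3. \hfill$\Box$

\section{The test function}

The following bound will prevent the weak limit of a maximizing sequence
from being zero.

\begin{lem}\label{van}
$\Sigma>\gamma$.
\end{lem}

\begin{proof}
Let $w(t)=(1+e^{-t})^{-2}\in X$. We apply (\ref{quot}) to $\epsilon w$,
with $\epsilon>0$ small, and keep only the first two terms of $\Phi$.
Since $nq-n=q$, this gives
$$\Sigma\ge\big(1-\epsilon^nD(w)\big)\big(\gamma+\epsilon^qQ\big),
\qquad Q=\frac1{n!\,M(w)}\int_\R w^{nq}e^{-t}dt>0 .$$
If $n>2$, then $q<n$, so the right side exceeds $\gamma$ for small
$\epsilon$. If $n=2$, then $q=2$ and $\gamma=1$, and we need $Q>D(w)$.
Substituting $s=e^{-t}$, we compute
$$D(w)=\int_0^\infty\frac{4s\,ds}{(1+s)^6}=\frac15,\qquad
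M(w)=\frac13,\qquad \int_\R w^4e^{-t}dt=\frac17 .$$
Hence $Q=\frac3{14}>\frac15$.
\end{proof}

\section{The maximizing sequence}

We now prove Theorem \ref{t2}. Take $w_k\in\A$ with $J(w_k)\to\Sigma$,
and let $F_k=t+1-w_k^q$. By Lemma \ref{pt} a) and (\ref{H1}), the $w_k$
are locally bounded and equicontinuous. Along a subsequence, $w_k\to w$
locally uniformly, $w_k'\rightharpoonup w'$ in $L^n(\R)$, and
$M(w_k)\to\mu$. By Fatou's lemma and weak lower semicontinuity,
$w\in X$ and
\begin{equation}\label{mu}
M(w)\le\mu\le1-D(w).
\end{equation}

Write $J=\gamma M+P$, where
$$P(w)=\int_\R\ \sum_{j\ge n}\frac{w^{qj}}{j!}\ e^{-t}dt .$$
The integrand of $P(w_k)$ is at most $w_k^{nq}e^{-t}\le e^{(q-1)t}$ for
$t\le0$, by Lemma \ref{pt} a), and at most $e^{1-F_k}\le e$ for $t\ge0$.
So dominated convergence applies on every half-line $(-\infty,R]$.

Given $\lambda\ge1$, take $R$ and $\delta$ from Proposition \ref{p}. For
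large $k$ we have $J(w_k)>\Sigma-\delta$, and therefore $F_k>\lambda$ on
$[R,\infty)$. By Corollary \ref{int},
$$\int_R^\infty e^{1-F_k}dt\le8K\,e^{1-\lambda/2}.$$
Thus $\limsup_kP(w_k)\le P(w)+8Ke^{1-\lambda/2}$. Letting
$\lambda\to\infty$, we arrive at
\begin{equation}\label{lim}
\Sigma\le\gamma\mu+P(w).
\end{equation}

Since $\mu\le1$ and $\Sigma>\gamma$ by Lemma \ref{van}, we have
$w\not\equiv0$. Then $D(w)<1$ by (\ref{mu}), and Lemma \ref{dil}
provides $\hat w=w(\cdot+h)$ with $D(\hat w)+M(\hat w)=1$. Again by
(\ref{mu}), $e^h\ge1$ and $M(\hat w)=1-D(w)\ge\mu$. So (\ref{lim}) gives
$$J(\hat w)=\gamma M(\hat w)+e^hP(w)\ge\gamma\mu+P(w)\ge\Sigma .$$
The radial function with profile $\hat w$ therefore has norm $1$ and
attains $S$. \hfill$\Box$

\end{document}
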